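\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{subsection}

\renewcommand{\theparagraph}{\Alph{paragraph}.}
\makeatletter
\@addtoreset{paragraph}{section}
\@addtoreset{paragraph}{subsection}
\makeatother

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\bgen}{\dot{\mathfrak{g}}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\vC}{\overrightarrow{C}{}^{\bullet}}
\newcommand{\oA}{\overline{A}}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
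\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pf}{\noindent{\sl Proof:} }

\title{The Algebra of the Infrared of a schober\\ without secondary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov, Soibelman and Soukhanov attached to a perverse schober on $\CC$ a nilpotent
$L_\infty$-algebra and an $L_\infty$-morphism from it to the deformation complex of the
infrared monad. We prove both statements, for the same operations and under the same
hypotheses, from one elementary fact: the terms of each quadratic relation come in pairs,
labelled by the two sides of a plane angle. Secondary polytopes, their factorization
property and the cellular sheaves on them are not needed.
\end{abstract}

\tableofcontents

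\addtocounter{section}{-1}
\section{Introduction}

\paragraph{The goal of the paper.}
Consider a perverse schober on $\CC$ with singularities in a finite set $A$.
Kapranov, Soibelman and Soukhanov \cite{KSS} built from it a version of the Algebra of the
Infrared of Gaiotto, Moore and Witten \cite{GMW1}. The ingredients are a dg-vector space
$\gen$, with one summand for each convex polygon with vertices in $A$, and a monad $\R$,
with one summand for each convex polygonal path. Their main result holds under a genericity
condition, called exceptionally general position, and has two parts
(Theorems 5.3.11 and 5.4.9 of \cite{KSS}).
\begin{itemize}
\item[(1)] Pasting of natural transformations along coarse subdivisions makes $\gen$ a
nilpotent $L_\infty$-algebra. It is a subalgebra of a similar algebra $\bgen$ indexed by
marked polygons.
\item[(2)] Pasting along coarse subdivisions of unbounded polygons gives an
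$L_\infty$-morphism of finite order from $\gen$ to the ordered Hochschild complex of $\R$.
\end{itemize}
We give a short proof of both parts, including the signs. They appear below as
Theorems \ref{thm:alg} and \ref{thm:mor}.

\paragraph{Angles vs.\ secondary polytopes.}
The proof in \cite{KSS}, modelled on \cite{KKS}, has four layers. The first is the theory
of secondary polytopes \cite{GKZ}. The second is the factorization of their faces into
products, deduced from a dimension formula and a lemma on embeddings of spheres. The third
is a system of cellular sheaves on these polytopes, whose differentials are assembled into
a derivation of a completed symmetric algebra. The fourth, needed for (2), replaces $\R$ by
an auxiliary associative algebra and constructs one more derivation. Recently Li
\cite[\S 2]{Li} found a shorter treatment of the second layer. It still rests on the first,
and is applied there to (1) with scalar coefficients.

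We dispense with all four. A term of a quadratic relation in (1) or (2) is a subdivision
$\Pc$ together with a way to reach $\Pc$ in two coarse steps. The pasting depends only on
$\Pc$, so the ways differ only by signs. The height functions inducing $\Pc$, modulo affine
functions, form an angle in a plane. The ways to reach $\Pc$ correspond to the sides of this
angle, and the sign is the orientation of the plane obtained by turning from the side into
the angle. So there are two terms, and they cancel.

\paragraph{The role of earlier ideas.}
Cancellation at the two ends of a one-parameter family is the idea behind the convolution
identities for plane and half-plane webs in \cite[\S 2]{GMW1}, see also \cite{GMW2}.
Our proof returns to that idea. The use of height functions, and of a distant point which
makes unbounded polygons into ordinary ones, comes from \cite{KKS}. Li \cite[\S 2.3]{Li}
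showed that exceptionally general position amounts to surjectivity of a restriction map;
Lemma \ref{lem:onto} is one half of this result, with a direct argument in place of a
dimension count. Refining a subdivision by perturbing the heights is standard
\cite[\S 2.3]{DRS}.

What we add is a shortcut from this surjectivity to both theorems. It gives the exact
sequence \eqref{eq:ses}, which accounts at once for the gluing of subdivisions, their
degeneration and the signs. This applies equally to marked, bounded and unbounded polygons,
so that (1) and (2) become instances of a single identity.

\paragraph{Overview of the paper.}
{\bf Chapter \ref{sec:sub}} contains the convex geometry. Its result is Proposition
\ref{prop:angle}. In {\bf Chapter \ref{sec:air}} we define the operations and deduce the two
theorems. {\bf Appendix \ref{app}} recalls why pasting is well defined and matches our
notation with that of \cite{KSS}.

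\section{Coarse subdivisions}\label{sec:sub}

We fix a field $\kk$ of characteristic $0$. Tensor products of graded spaces and maps obey
the Koszul sign rule. In particular, the tensor product of an unordered family makes sense.

\subsection{Background on regular subdivisions}

\paragraph{Basic definitions.}
Let $X\subset\CC=\RR^2$ be a finite set with no three points on a line. The letters $B,S,T$
denote subsets of $X$ with at least three elements.

A {\em subdivision} of $B$ is a set $\Pc$ of subsets $S\subset B$ whose convex hulls, the
{\em tiles}, cover $\Conv B$ and meet pairwise in a common edge, a common vertex or not at
all. A point of $B$ inside $\Conv S$ need not belong to $S$. The subdivision $\{B\}$ is
called {\em trivial}. We say that $\Pc$ {\em refines} $\Qc$ if each member of $\Pc$ is
contained in a member of $\Qc$. In this case $\Pc_S=\{T\in\Pc\mid T\subset S\}$ is a
subdivision of $S$ for each $S\in\Qc$.

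Let $V_B$ be the quotient of $\RR^B$ by the restrictions of affine functions. Restriction
to the members of $\Pc$ gives a linear map
\[
r_\Pc: V_B\lra\bigoplus_{S\in\Pc}V_S,\qquad K_\Pc:=\Ker r_\Pc .
\]
A function $\psi$ representing an element of $K_\Pc$ agrees on each $S\in\Pc$ with a unique
affine function $\ell_S$. The {\em gaps} of $\Pc$ are the linear forms on $K_\Pc$ given by
\[
g_{S,w}(\psi)=\psi(w)-\ell_S(w),\qquad S\in\Pc,\quad w\in B\setminus S .
\]
Let $C_\Pc\subset K_\Pc$ be the open convex cone on which all the gaps are positive.

\begin{defi}
A subdivision $\Pc$ is {\em regular} if $C_\Pc\neq\emptyset$. It is {\em coarse} if,
moreover, $\dim K_\Pc=1$.
\end{defi}

Every non-trivial subdivision has at least one gap. Therefore
\begin{equation}\label{eq:triv}
\text{a regular subdivision $\Pc$ is trivial if and only if $K_\Pc=0$.}
\end{equation}

We use the elementary fact that the lower faces of a lifted point set project to a
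subdivision \cite[Ch.\ 2]{DRS}. Precisely, given $\psi\in\RR^B$, consider the sets
$\{w\in B\mid\psi(w)=\ell(w)\}$, where $\ell$ is affine and $\ell\le\psi$ on $B$. Those with
at least three elements form a subdivision $\Pc(\psi)$. The condition $\psi\in C_\Pc$ says
that $\Pc\subset\Pc(\psi)$. As both cover $\Conv B$, it is equivalent to $\Pc=\Pc(\psi)$.

\paragraph{Exceptionally general position.}
Write $\Aff(\sigma)$ for the space of affine functions on $\sigma$. After orienting the
interior edges of a subdivision, we get a complex
\begin{equation}\label{eq:def}
\bigoplus_{\text{tiles }P}\Aff(P)\lra\bigoplus_{\text{interior edges }e}\Aff(e)\lra
\bigoplus_{\text{interior vertices}}\RR .
\end{equation}
The first map takes the jump across each edge, and the second takes the signed sum of the
values at each vertex. Following \cite[Def.\ 5.2.11]{KSS}, we say that $X$ is in
{\em exceptionally general position} if \eqref{eq:def} is exact in the middle for every
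regular subdivision of $X$. We assume this for the rest of the chapter.

\begin{lem}[Li]\label{lem:onto}
For every regular subdivision $\Pc$ of every $B\subset X$, the map $r_\Pc$ is surjective.
\end{lem}

\pf Extend a function from $C_\Pc$ by very large values on $X\setminus B$. The resulting
regular subdivision of $X$ contains $\Pc$, so it is enough to treat $B=X$.

Let functions $\varphi_S\in\RR^S$, $S\in\Pc$, be given. To an interior edge with $S$ on its
left and $S'$ on its right, assign the affine function equal to $\varphi_S-\varphi_{S'}$ at
its two ends. The sum around an interior vertex telescopes, so this is a cocycle of
\eqref{eq:def}. It is therefore the family of jumps of some affine functions $\ell_S$. The
functions $\varphi_S-\ell_S$ on adjacent tiles now agree at the ends of the common edge.
Going around each vertex, we see that they are all restrictions of one function on $X$. \qed

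\subsection{Subdividing in two steps}

\paragraph{Orientation lines.}
Let $o(B)$ be the orientation line of $V_B$ over $\kk$, placed in degree $\dim V_B=|B|-3$.
It is spanned by the symbols $[e]$ of the ordered bases $e$ of $V_B$, and a change of basis
multiplies $[e]$ by the sign of the determinant. Concatenation of bases identifies
$\bigotimes_{S\in\Pc}o(S)$ with the orientation line of $\bigoplus_{S\in\Pc}V_S$, compatibly
with the Koszul rule.

Let $\Pc$ be coarse and $\psi\in C_\Pc$. By Lemma \ref{lem:onto}, $r_\Pc$ is a surjection
with kernel $\RR\psi$. So we have a map of degree $1$, the {\em coorientation}
\begin{equation}\label{eq:kappa}
\varkappa_\Pc:\bigotimes_{S\in\Pc}o(S)\lra o(B),\qquad [r_\Pc(e)]\longmapsto[-\psi,e].
\end{equation}
Here $e$ is any list of vectors of $V_B$ whose image is a basis.

\paragraph{The two sides of an angle.}
A {\em presentation} of a subdivision $\Pc$ of $B$ is a triple $(\Qc,S,\Sc)$, where $\Qc$ is
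a coarse subdivision of $B$, $S\in\Qc$, and $\Sc$ is a coarse subdivision of $S$ such that
$\Pc=\Sc\cup(\Qc\setminus\{S\})$. It gives a map
\begin{equation}\label{eq:twice}
\varkappa_\Qc\circ(\varkappa_\Sc\otimes1):\ \bigotimes_{T\in\Pc}o(T)\lra o(B).
\end{equation}

\begin{ex}
Let $B$ consist of the vertices of a convex quadrilateral and an interior point $p$, and let
$\Pc$ consist of the four triangles at $p$. Of the four triangles spanned by vertices of the
quadrilateral, exactly two contain $p$. Each gives a presentation of $\Pc$: join $p$ to its
three vertices first, and to the remaining vertex afterwards.
\end{ex}

\begin{prop}\label{prop:angle}
If $\Pc$ has a presentation, then it has exactly two, and the corresponding maps
\eqref{eq:twice} add up to zero.
\end{prop}

\pf Whenever $\Pc$ refines a regular subdivision $\Qc$, the space $K_\Pc$ is the preimage of
$\bigoplus_S K_{\Pc_S}$ under $r_\Qc$. So Lemma \ref{lem:onto} gives an exact sequence
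\begin{equation}\label{eq:ses}
0\lra K_\Qc\lra K_\Pc\lra\bigoplus_{S\in\Qc}K_{\Pc_S}\lra0 .
\end{equation}

\noindent\underline{A presentation gives a side of an angle.}
Given $(\Qc,S,\Sc)$, choose $\psi\in C_\Qc$ and $\varphi\in C_\Sc$. By \eqref{eq:ses},
$\varphi$ lifts to some $\chi\in K_\Pc$, and $(\psi,\chi)$ is a basis of $K_\Pc$. The gaps
$g_{T,w}$ with $T\in\Sc$ and $w\in S\setminus T$ vanish at $\psi$ and are positive at
$\chi$. All other gaps of $\Pc$ are positive at $\psi$. Both kinds occur, since $\Sc$ and
$\Qc$ are non-trivial. Hence $C_\Pc$ lies in the half-plane $\RR\psi+\RR_{>0}\chi$, contains
$\psi+\varepsilon\chi$ for all small $\varepsilon>0$, and does not have $-\psi$ in its
closure. So $C_\Pc$ is an open angle smaller than $\pi$, and the ray $C_\Qc$ is one of its
sides, see Fig.\ \ref{fig:angle}. The side determines $\Qc=\Pc(\psi)$, and with it the
whole presentation.

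\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!15] (0,0)--(5,0)--(3,3)--cycle;
\draw[->,thick] (0,0)--(5,0) node[right]{$\psi$};
\draw[->,thick] (0,0)--(3,3) node[right]{$\psi'$};
\draw[->] (3.4,0)--(3.4,0.7) node[right]{$\chi$};
\draw[->] (2,2)--(2.5,1.5) node[right]{$\chi'$};
\node at (1.7,0.6){$C_\Pc$};
\end{tikzpicture}
\caption{The plane $K_\Pc$ and the two presentations of $\Pc$.}\label{fig:angle}
\end{figure}

\noindent\underline{Each side of this angle gives a presentation.}
Let $\psi'\ne0$ lie on a side of $C_\Pc$, and put $\Qc'=\Pc(\psi')$. At $\psi'$ all gaps of
$\Pc$ are non-negative and at least one vanishes. So $\Pc$ refines $\Qc'$ and differs from
it. Each $\Pc_{S'}$, $S'\in\Qc'$, is regular, as we see by restricting an element of
$C_\Pc$ to $S'$. In the sequence \eqref{eq:ses} for $\Qc'$, the middle term has dimension
$2$, the left term contains $\psi'$, and the right term is nonzero by \eqref{eq:triv}. So
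both outer terms have dimension $1$. Thus $\Qc'$ is coarse, one $\Pc_{S'}$ is coarse, and
the others are trivial by \eqref{eq:triv}. This is a presentation, and its side is the
given one.

\medskip

\noindent\underline{The signs are opposite.}
In the notation of the first step, $r_\Qc(\chi)$ has the component $\varphi$ at $S$ and $0$
elsewhere. Applying \eqref{eq:kappa} twice, we find that \eqref{eq:twice} sends $[r_\Pc(e)]$
to $[-\psi,-\chi,e]=[\psi,\chi,e]$. The vector $\chi$ lies on the same side of the line
$\RR\psi$ as the angle. Therefore the bases $(\psi,\chi)$ coming from the two sides of the
angle orient the plane $K_\Pc$ oppositely. \qed

\section{Algebra of the Infrared associated to a schober}\label{sec:air}

\subsection{Paths, polygons and pasting}

\paragraph{The setup.}
Let $A=\{w_1,\dots,w_N\}\subset\CC$ have no three points on a line, and let $\zeta$ be a
direction parallel to no line $w_iw_j$. We rotate the plane so that $\zeta$ points to the
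right, and number the $w_i$ from bottom to top. A schober with singularities in $A$ provides
dg-categories $\Phi_i$ of vanishing cycles and rectilinear transport dg-functors
\[
M_{ij}:\Phi_i\lra\Phi_j,\qquad i<j .
\]
Nothing else about the schober will be used: these categories and functors may be arbitrary.

By a {\em path} we mean a polygonal path $\gamma=[w_{i_0},\dots,w_{i_p}]$ with $p\ge1$ and
$i_0<\dots<i_p$. We put $M(\gamma)=M_{i_{p-1}i_p}\circ\dots\circ M_{i_0i_1}$. A path is
{\em convex} if it turns right at each intermediate vertex. For $B\subset A$, the boundary
of $\Conv B$ consists of a right path $\del_+B$ and a left path $\del_-B$. Let
\[
H(B)=\Hom^\bullet\bigl(M(\del_+B),M(\del_-B)\bigr)
\]
be the complex of natural transformations.

\paragraph{Unbounded polygons.}
Choose a point $v$ far away in the direction $\zeta$, to the right of $A$ and of all the
lines $w_iw_j$, and put $\oA=A\cup\{v\}$. Call $B\subset\oA$ {\em full} if
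$B=\oA\cap\Conv B$. Since the tiles of a subdivision cover $\Conv B$,
\begin{equation}\label{eq:full}
\text{if all members of a subdivision of $B$ are full, then $B$ is full.}
\end{equation}
Seen from $v$, the $w_i$ appear in the order of their numbers. So the full sets containing
$v$ are in bijection with convex paths, via
\[
\gamma\longmapsto G_\gamma=\oA\cap\Conv(\gamma\cup\{v\}).
\]
The polygon $\Conv G_\gamma$ is bounded by $\gamma$ and two edges at $v$. Let $h(\gamma)$
be the set $G_\gamma$ with $v$ and the two ends of $\gamma$ removed.

\paragraph{Pasting.}
Pasting of natural transformations (Appendix \ref{app}) assigns to a subdivision $\Pc$ of
$B\subset A$ a morphism of complexes
\begin{equation}\label{eq:paste1}
\Pi_\Pc:\bigotimes_{S\in\Pc}H(S)\lra H(B).
\end{equation}
A subdivision $\Pc$ of $G_\gamma$ into full sets consists of $S_1,\dots,S_n\subset A$,
$n\geq 0$, and of a fan $G_{\gamma_1},\dots,G_{\gamma_m}$ at $v$, $m\ge1$, numbered from
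bottom to top. The tiles $\Conv S_\nu$ fill the region between the paths
$\gamma_1\cup\dots\cup\gamma_m$ and $\gamma$. So we get a morphism of complexes
\begin{equation}\label{eq:paste2}
\Pi_\Pc:\bigotimes_{\nu=1}^nH(S_\nu)\lra
\Hom^\bullet\bigl(M(\gamma_m)\circ\dots\circ M(\gamma_1),\,M(\gamma)\bigr).
\end{equation}
For $n=0$ it picks out the identity. Pasting is associative: if $\Pc$ is obtained from $\Qc$
by subdividing one member, then pasting inside that member and then along $\Qc$ gives
$\Pi_\Pc$.

\paragraph{The content and the signs.}
Let $v'$ be a point slightly above $v$. The {\em content} $c(B)$ of $B\subset\oA$ is the set
of $w\in A$ such that $w+t(v'-w)$ is interior to $\Conv B$ for all small $t>0$. Looking at
which side of each edge $v'$ lies on, we find
\begin{equation}\label{eq:cont}
c(B)=(A\cap\Conv B)\setminus\del_+B\quad\text{for }B\subset A,\qquad
c(G_\gamma)=\{a\}\sqcup h(\gamma),
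\end{equation}
where $a$ is the lower end of $\gamma$. No line through two points of $\oA$ contains $v'$,
so $c(B)=\bigsqcup_{S\in\Pc}c(S)$ for any subdivision $\Pc$ of $B$.

Introduce anticommuting variables $y_w$, $w\in A$, of degree $-1$, and the graded lines
\[
L(B)=o(B)\otimes\Bigl(\kk\cdot\prod_{w\in c(B)}y_w\Bigr).
\]
Suppose that $X=A$ or $X=\oA$ is in exceptionally general position, and $B\subset X$. For a
coarse subdivision $\Pc$ of $B$, we tensor $\varkappa_\Pc$ with the multiplication of
monomials in the $y_w$ and get a map of degree $1$
\[
\tau_\Pc:\bigotimes_{S\in\Pc}L(S)\lra L(B).
\]
The multiplication is associative, graded commutative and of degree $0$. So Proposition
\ref{prop:angle} gives, for every subdivision $\Pc$ of $B$, the identity
\begin{equation}\label{eq:main}
\sum_{\text{presentations }(\Qc,S,\Sc)\text{ of }\Pc}\tau_\Qc\circ(\tau_\Sc\otimes1)=0 .
\end{equation}

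\subsection{The $L_\infty$-algebra}

\paragraph{Reminder on $L_\infty$-algebras.}
Let $(\mathfrak h,d)$ be a dg-vector space and let
$\lambda_n:\mathfrak h[1]^{\otimes n}\to\mathfrak h[1]$, $n\ge1$, be graded symmetric maps
of degree $1$ which anticommute with $d$. Then $d+\lambda_1,\lambda_2,\lambda_3,\dots$ is an
$L_\infty$-structure if and only if, for all $f_1,\dots,f_n\in\mathfrak h[1]$,
\begin{equation}\label{eq:jacobi}
\sum_{I\sqcup J=\{1,\dots,n\},\ I\ne\emptyset}\pm\,\lambda\bigl(\lambda(f_I),f_J\bigr)=0 .
\end{equation}
Here and below $\pm$ is the Koszul sign, and the subscript giving the number of arguments is
omitted. An $L_\infty$-algebra is {\em nilpotent} if all iterated brackets in sufficiently
many variables vanish.

\paragraph{The algebras $\bgen$ and $\gen$.}
Assume that $A$ is in exceptionally general position. Put
\[
E_B[1]=H(B)\otimes L(B),\qquad \bgen=\bigoplus_{B\subset A}E_B,\qquad
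\gen=\bigoplus_{B\subset A\ \text{full}}E_B .
\]
For $f_\nu\in E_{S_\nu}[1]$ we define $\lambda_n(f_1,\dots,f_n)$ as follows. If the $S_\nu$
are distinct and form a coarse subdivision $\Pc$ of $B$, its component in $E_B[1]$ is
$(\Pi_\Pc\otimes\tau_\Pc)(f_1\otimes\dots\otimes f_n)$. Otherwise this component is zero.

\begin{thm}\label{thm:alg}
The operations $d+\lambda_1,\lambda_2,\lambda_3,\dots$ make $\bgen$ a nilpotent
$L_\infty$-algebra, and $\gen$ is an $L_\infty$-subalgebra.
\end{thm}

\pf The $\lambda_n$ are graded symmetric of degree $1$ by construction. They anticommute
with $d$ because each $\Pi_\Pc$ is a morphism of complexes.

Take $f_\nu\in E_{S_\nu}[1]$ and consider the component of \eqref{eq:jacobi} in $E_B[1]$.
It has no terms unless the $S_\nu$ are distinct and form a subdivision $\Pc$ of $B$. In that
case it has one term for each presentation $(\Qc,S,\Sc)$ of $\Pc$, the inner bracket being
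given by $\Sc$ and the outer one by $\Qc$. By associativity of pasting, this term is the
value on $f_1\otimes\dots\otimes f_n$ of
\begin{equation}\label{eq:term}
\Pi_\Pc\otimes\bigl(\tau_\Qc\circ(\tau_\Sc\otimes1)\bigr).
\end{equation}
The sum vanishes by \eqref{eq:main}.

The subspace $\gen$ is closed under the operations by \eqref{eq:full}. Finally, an iterated
bracket of $f_1,\dots,f_n$ vanishes unless the polygons $\Conv S_\nu$ have disjoint
interiors. There are finitely many polygons with vertices in $A$, so this bounds $n$. \qed

\subsection{Deforming the infrared monad}

\paragraph{The monad and its deformation complex.}
For $i<j$ let $\R_{ij}=\bigoplus_\gamma M(\gamma)$, the sum over convex paths from $w_i$ to
$w_j$. The product of the {\em infrared monad} $\R$ maps $M(\gamma_2)\circ M(\gamma_1)$
identically onto $M(\gamma_1\cup\gamma_2)$ if the path $\gamma_1\cup\gamma_2$ is convex, and
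to zero otherwise. The {\em ordered Hochschild complex} of $\R$ is
\[
\vC=\bigoplus_{m\ge1}\ \bigoplus_{i_0<\dots<i_m}
\Hom^\bullet\bigl(\R_{i_{m-1}i_m}[1]\circ\dots\circ\R_{i_0i_1}[1],\ \R_{i_0i_m}[1]\bigr).
\]
The shift $[1]$ means tensoring with a based line of degree $-1$. Thus an element of $\vC$
is a sum of natural transformations, each tensored with a map from a product of $m$ such
lines to one such line.

Let $\alpha\bullet\beta$ be the sum of all substitutions of $\beta$ into one input of
$\alpha$, and let $\mu$ be the element of degree $1$ given by the product of $\R$. As in
\cite{Ge}, the graded commutator of $\bullet$ and the differential $d+[\mu,-]$ make $\vC$ a
dg-Lie algebra.

An {\em $L_\infty$-morphism} $\gen\to\vC$ is a sequence of graded symmetric maps
$\eta_n:\gen[1]^{\otimes n}\to\vC$, $n\ge1$, of degree $1$, satisfying the Maurer--Cartan
equation in $\Hom^\bullet(S^{\ge1}(\gen[1]),\vC)$, cf.\ \cite[Def.\ 5.2]{LM}. If we put
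$\eta_0=\mu$, this equation reads
\begin{equation}\label{eq:mor}
(d\eta_n+\eta_nd)(f_1,\dots,f_n)
+\sum_{I\sqcup J,\ I\ne\emptyset}\pm\,\eta\bigl(\lambda(f_I),f_J\bigr)
+\sum_{I\sqcup J}\pm\,\eta(f_I)\bullet\eta(f_J)=0 .
\end{equation}
Indeed, in the last sum the terms with $I$ or $J$ empty give $[\mu,\eta_n]$, and the others
give $\frac12[\eta,\eta]$. The morphism has {\em finite order} if $\eta_n=0$ for large $n$.

\paragraph{From $\gen$ to the deformation complex.}
Assume now that $\oA$ is also in exceptionally general position. A class in $V_{G_\gamma}$
has a unique representative vanishing at $v$ and at the ends of $\gamma$. So the
delta-functions $\delta_u$, $u\in h(\gamma)$, form a basis of $V_{G_\gamma}$. We write
$[\delta_{u_1},\dots,\delta_{u_k}]\in o(G_\gamma)$ as a monomial $x_{u_1}\cdots x_{u_k}$ in
variables of degree $1$, anticommuting with each other and with the $y_w$. By
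\eqref{eq:cont}, the line $L(G_\gamma)$ has degree $-1$ and has the basis vector
\[
s_\gamma=y_a\prod_{u\in h(\gamma)}(x_uy_u),\qquad a=\text{the lower end of }\gamma .
\]
The factors $x_uy_u$ are even, so their order is immaterial. Using $s_\gamma$, we identify
the summand $M(\gamma)[1]$ of $\R[1]$ with $M(\gamma)\otimes L(G_\gamma)$.

Let $\Pc=\{S_1,\dots,S_n,G_{\gamma_1},\dots,G_{\gamma_m}\}$ be a coarse subdivision of
$G_\gamma$ into full sets. Regard $\tau_\Pc$ as a map from $\bigotimes_\nu L(S_\nu)$ to
$\Hom\bigl(L(G_{\gamma_m})\otimes\dots\otimes L(G_{\gamma_1}),L(G_\gamma)\bigr)$. Together
with \eqref{eq:paste2}, it gives a map of degree $1$
\begin{equation}\label{eq:eta}
\Pi_\Pc\otimes\tau_\Pc:\ \bigotimes_{\nu=1}^nE_{S_\nu}[1]\lra
\Hom^\bullet\bigl(M(\gamma_m)[1]\circ\dots\circ M(\gamma_1)[1],\ M(\gamma)[1]\bigr).
\end{equation}
For $n\ge0$ let $\eta_n:\gen[1]^{\otimes n}\to\vC$ have these matrix elements, and no
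others.

\begin{thm}\label{thm:mor}
The maps $\eta_n$, $n\ge1$, form an $L_\infty$-morphism of finite order $\gen\to\vC$.
\end{thm}

\paragraph{Proof of Theorem \ref{thm:mor}.}
We first check that $\eta_0$, as defined by \eqref{eq:eta}, equals $\mu$. If $n=0$, then
$\gamma=\gamma_1\cup\dots\cup\gamma_m$, and $h(\gamma)$ is the disjoint union of the
$h(\gamma_j)$ and the $m-1$ junction points. The $\delta_u$, $u\in\bigcup_j h(\gamma_j)$,
are mapped by $r_\Pc$ to a basis of its target. So $\dim K_\Pc=m-1$, and only $m=2$ can
contribute.

Let $m=2$, and let $\gamma$ run from $a$ to $b$ through the junction $w$. Take a nonzero
affine function $\ell$ vanishing at $v$ and $w$. Then $|\ell|\in C_\Pc$, so $\Pc$ is coarse.
Let $\ell'$ be the affine function equal to $|\ell|$ at $a,b,v$. It vanishes at $v$ and is
positive on the segment $[a,b]$, which crosses $[v,w]$. So $\ell'(w)>0$. For
$\psi=|\ell|-\ell'$, the vector $-\psi$ therefore has a positive coefficient at $\delta_w$.
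By \eqref{eq:kappa}, $\varkappa_\Pc$ is left multiplication by $x_w$, and
\[
\tau_\Pc(s_{\gamma_2}\otimes s_{\gamma_1})
=x_w\,y_w\,y_a\prod_{u\in h(\gamma_1)\sqcup h(\gamma_2)}(x_uy_u)=s_\gamma .
\]
Thus $\eta_0=\mu$.

We now verify \eqref{eq:mor}. Its first term vanishes because each $\Pi_\Pc$ is a morphism
of complexes. Take $f_\nu\in E_{S_\nu}[1]$ with $S_\nu$ full, and consider the component of
the two sums with inputs $\gamma_1,\dots,\gamma_m$ and output $\gamma$. It has no terms
unless the sets $S_\nu$ and $G_{\gamma_j}$ are distinct and form a subdivision $\Pc$ of
$G_\gamma$. In that case each term comes from a presentation $(\Qc,S,\Sc)$ of $\Pc$.
Conversely, in any presentation of $\Pc$ the set $S$ is full by \eqref{eq:full}. So every
presentation occurs exactly once: in the first sum if $v\notin S$, and in the second if
$v\in S$. In both cases the term is a composite of two maps of the form $\Pi\otimes\tau$,
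with no signs but the Koszul ones, and so it is given by \eqref{eq:term}. The total vanishes
by \eqref{eq:main}.

Finally, $\eta_n=0$ once $n$ exceeds the number of polygons with vertices in $A$. \qed

\appendix
\renewcommand{\theparagraph}{\arabic{paragraph}.}

\section{Conventions on pasting and orientations}\label{app}

\paragraph{Pasting.}
The maps \eqref{eq:paste1} and \eqref{eq:paste2} rest, as in \cite{KSS}, on the following
case of Power's pasting theorem \cite{Po}. Let $\gamma_+$ and $\gamma_-$ be paths with the
same ends, with $\gamma_+$ nowhere to the left of $\gamma_-$. Let the region between them be
tiled, edge to edge, by $\Conv S_1,\dots,\Conv S_n$. One may {\em cross} a tile whose right
boundary lies on the current path, replacing $\del_+S_\nu$ by $\del_-S_\nu$. Then:
\begin{itemize}
\item[(a)] One can pass from $\gamma_+$ to $\gamma_-$ by crossing the tiles one at a time.
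\item[(b)] The map $\bigotimes_\nu H(S_\nu)\to\Hom^\bullet(M(\gamma_+),M(\gamma_-))$,
which composes the natural transformations induced at the successive crossings, does not
depend on their order.
\end{itemize}
Associativity follows, since pasting in stages is one particular order of crossing.

We recall the argument. Suppose the current path $\gamma$ differs from $\gamma_-$. Consider
the uncrossed tiles whose right boundary begins with an edge of $\gamma$. There is one, to
the left of the lowest edge of $\gamma$ not in $\gamma_-$. Take the one which begins
highest. If its right boundary departed from $\gamma$ at a vertex $u$, the tile to the left
of the edge of $\gamma$ issuing from $u$ would begin at $u$, which is higher. So this tile
can be crossed, proving (a). Two tiles which can both be crossed first lie along parts of
the path with no common edge. The two crossings commute, up to the Koszul sign, by the
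interchange law, and (b) follows by induction on $n$.

\paragraph{Comparison with secondary polytopes.}
This paragraph is not used in the proofs. It shows that our operations are those of
\cite{KSS}, where they are described in the language of \cite{GKZ}.

The secondary polytope $\Sigma(B)$ spans an affine space parallel to $V_B^*$, and $C_\Pc$ is
the cone of functionals whose minimum is attained exactly on the face $F_\Pc$. So $o(B)$ is
the orientation line of $\Sigma(B)$, and coarse subdivisions label the facets. The product
decomposition of $F_\Pc$ is given by adding points of the $\Sigma(S)$, a map whose linear
part is the transpose of $r_\Pc$. The functional $-\psi$ is positive on the outer normal to
a facet $F_\Pc$. Hence \eqref{eq:kappa} is the coorientation used in \cite{KSS}.

Take for $\Phi_i$ the stalk of the vanishing cycles in the direction $-\zeta$, and identify
the other stalks with it along arcs avoiding $\zeta$. For our paths this is the clockwise
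convention of \cite{KSS}. By \eqref{eq:cont}, $|c(B)|$ is the content of $\Conv B$ for the
framing given by $\zeta$, which is the framing used there to define pasting. So
$H(B)[\,|c(B)|\,]$ is the space of intertwiners, and $E_B$ is as in \cite[(5.3.10)]{KSS}.
The variables $y_w$ only specify the signs involved in adding up the shifts, which are left
implicit there. The $\lambda_n$ are then the operations of \cite[Rem.\ 5.3.12]{KSS}.

Finally, in \cite{KSS} the summand $M(\gamma)$ of $\R$ carries the extra factor
$\bigwedge^{\max}\kk^{h(\gamma)}$, identified with the orientation line of
$\Sigma(G_\gamma)$. This is the factor $o(G_\gamma)$ of $L(G_\gamma)$, which we have
trivialized by $s_\gamma$. So \eqref{eq:eta} gives the matrix elements of
\cite[Thm.\ 5.4.9]{KSS}.

\end{document}
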